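# Useful entanglement of atoms scattered into separate regions in the presence of losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider atom pairs scattered from a Bose-Einstein condensate into two multimode regions and sent through a Mach-Zehnder interferometer. We determine how much quantum Fisher information survives when atoms are detected with efficiency $\eta$ and there is no external phase reference. At high gain the information per detected atom tends to $\kappa/(1-\eta)$, where $\kappa$ is an explicit function of the mode occupations. We prove the sharp bounds $K/(K+1)\le\kappa\le M/(M+1)$, where $M$ is the number of mode pairs and $K$ is the Schmidt number. The efficiency needed to beat the shot noise thus falls from $1/2$ for one pair of modes to $1/(M+1)$ for $M$ equally occupied pairs. Multimode beams approach the ultimate precision allowed by losses, although additional modes are harmful in the lossless case. We also give bounds valid at any gain, and an exact formula for equally occupied modes which allows for depletion of the source.

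## I. Introduction

Processes which create particles in pairs are among the most practical sources of entanglement for interferometry [1]. With atoms, pairs have been produced by spin-changing collisions [2], by the decay of a vibrationally excited condensate [3] and in moving optical lattices [4]. When the pairs are emitted in opposite directions, they usually populate several modes.

Wasak *et al.* [5] developed the Bogoliubov theory of such two-region systems. For $M$ pairs of modes with occupations $n_j$ and total atom number $\langle N\rangle=2\sum_jn_j$, they found the quantum Fisher information (QFI)

$$
F_Q=4\sum_jn_j^2+2\langle N\rangle\ \ge\ \langle N\rangle\left(2+\frac{\langle N\rangle}{M}\right). \tag{1}
$$

This exceeds the shot-noise level $\langle N\rangle$, by the largest margin when a single pair of modes is occupied. An analogous formula was later derived for multimode Fock states [6]. For those states the first-order effect of losses was calculated in [7], where the QFI of mixed multimode states was left as an open problem.

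Losses change the picture qualitatively. If each atom is detected with probability $\eta<1$, every input state obeys [8–10]

$$
F_Q\le\frac{\langle N\rangle}{1-\eta}, \tag{2}
$$

where $\langle N\rangle$ now counts the detected atoms. A Gaussian-state calculation for two squeezed vacua gives this enhancement at high gain [11]. However, it presumes an external phase reference [12], which here would have to be locked to the source.

Without a reference, one pair of modes is a mixture of twin-Fock states. For these states the large-$N$ expansion of [13] yields only half of the limit (2), so $\eta>1/2$ is needed to beat the shot noise. Lossy two-mode probes of this kind were also studied in [14–16]. In particular, Volkoff and Ryu [15] found numerically that, under losses, a doubled twin-Fock state can outperform two independent copies in distributed sensing. To our knowledge, the reference-free QFI of lossy multimode twin beams has not been determined.

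In this work we solve that problem exactly in two cases, high gain and equal occupations, and bound the QFI from both sides in general. Our main result is the high-gain law

$$
\frac{F_Q}{\langle N\rangle}\ \longrightarrow\ \frac{\kappa}{1-\eta},\qquad \frac{K}{K+1}\le\kappa\le\frac{M}{M+1}, \tag{3}
$$

where $K=(\sum_jn_j)^2/\sum_jn_j^2$ and $\kappa$ is given by Eq. (30). The missing factor of two is recovered as the number of modes grows, because the modes serve as a phase reference for one another. The general idea of such an internal reference is well known [17]. What we establish is its exact value for twin beams.

Section II A defines the model. Sections II B and II C contain lower and upper bounds valid at any gain. We prove Eq. (3) in Sec. II D and solve the case of equal occupations in Sec. II E. Section III applies the results to a twin-beam source, and Sec. IV concludes.

## II. General properties of the detected particles

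### A. Bogoliubov state with losses

In the Bloch-Messiah basis of [5], the scattered atoms occupy $M$ pairs of right and left modes in the state

$$
|\psi\rangle\propto\exp\Big(\sum_{j=1}^Mt_j\,a_{Rj}^\dagger a_{Lj}^\dagger\Big)|0\rangle,\qquad 0<t_j<1. \tag{4}
$$

The mean occupations are $\bar n_j=t_j^2/(1-t_j^2)$. As in [5], the two regions are mirror images, and the interferometer acts as $e^{-i\theta J}$ with

$$
J=\frac1{2i}\sum_j\big(a_{Rj}^\dagger a_{Lj}-a_{Lj}^\dagger a_{Rj}\big). \tag{5}
$$

We introduce the modes of the two arms, $A$ and $B$,

$$
b_{Aj}=e^{i\pi/4}\,\frac{a_{Rj}-ia_{Lj}}{\sqrt2},\qquad b_{Bj}=e^{-i\pi/4}\,\frac{a_{Rj}+ia_{Lj}}{\sqrt2}.
$$

Then $J=(N_A-N_B)/2$, where $N_{A/B}$ count the atoms in the arms, and

$$
|\psi\rangle\propto\exp\Big(\frac12\sum_jt_j\big(b_{Aj}^{\dagger2}+b_{Bj}^{\dagger2}\big)\Big)|0\rangle. \tag{6}
$$

Each atom is lost with probability $\epsilon=1-\eta$. Such losses commute with the interferometer, so we place them at its input. They produce a Gaussian state $\varrho_G$ in which all $2M$ arm modes are independent, with

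$$
\langle b_j^\dagger b_j\rangle=n_j=\eta\bar n_j,\qquad \langle b_j^2\rangle=m_j=\sqrt{n_j(n_j+\eta)} \tag{7}
$$

in both arms.

Without a reference, coherences between different values of $N=N_A+N_B$ are unobservable. The relevant state is therefore $\varrho=\sum_N\Pi_N\varrho_G\Pi_N$, where $\Pi_N$ projects onto $N$ atoms. In terms of its eigenvalues $\rho_\alpha$ and eigenvectors $|\alpha\rangle$, the QFI is [18]

$$
F_Q=2\sum_{\alpha,\beta}\frac{(\rho_\alpha-\rho_\beta)^2}{\rho_\alpha+\rho_\beta}\,|\langle\alpha|J|\beta\rangle|^2. \tag{8}
$$

Particle-separable states satisfy $F_Q\le\langle N\rangle$ [19,20], so a larger value signals useful entanglement.

We use that the QFI is convex, additive for product states, and cannot grow under $\theta$-independent operations. Moreover, any Hermitian $X$ gives the error-propagation bound [1]

$$
F_Q\ge\frac{|\langle[J,X]\rangle|^2}{\langle X^2\rangle}. \tag{9}
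$$

If $X$ commutes with $N$, these averages can be evaluated in $\varrho_G$.

For comparison we need the QFI $F_G$ of $\varrho_G$ itself. A zero-mean Gaussian mode rotated by $e^{-i\theta b^\dagger b}$ has QFI $8m^2/D$, with $D=1+2(n^2+n-m^2)$ [21]. Each arm mode is rotated by $\pm\theta/2$, so

$$
F_Q\le F_G=4\sum_jf_j,\qquad f_j=\frac{m_j^2}{D_j}=\frac{n_j(n_j+\eta)}{1+2\epsilon n_j}. \tag{10}
$$

For $\eta=1$, $\varrho$ is a direct sum of pure states with $\langle J\rangle=0$. In that case $F_Q=F_G$, which is Eq. (1).

### B. Lower bound at any gain

We first show that the reference is worth little once several modes are populated. Let $Q_{A}=\sum_jc_jb_{Aj}^2$ with $c_j=m_j/D_j$, and define $Q_B$ in the same way. The number-conserving observable

$$
X=i\big(Q_A^\dagger Q_B-Q_B^\dagger Q_A\big) \tag{11}
$$

compares the phases of the pair amplitudes in the two arms. For $M=1$ it belongs to the family of quadratic spin observables used in [15].

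In either arm $\langle Q\rangle=q\equiv\sum_jf_j$, and Wick's theorem gives

$$
\langle Q^\dagger Q\rangle=q^2+U,\qquad\langle QQ^\dagger\rangle=q^2+V,\qquad\langle Q^2\rangle=q^2+W,
$$

$$
U=2\sum_jc_j^2n_j^2,\qquad V=2\sum_jc_j^2(n_j+1)^2,\qquad W=2\sum_jc_j^2m_j^2=2\sum_jf_j^2.
$$

Our choice of $c_j$ implies $U+V-2W=2\sum_jc_j^2D_j=2q$. Since $[J,Q_A^\dagger Q_B]=2Q_A^\dagger Q_B$ and the arms are independent, we find $|\langle[J,X]\rangle|=4q^2$ and

$$
\langle X^2\rangle=2\big[(q^2+U)(q^2+V)-(q^2+W)^2\big]=4q^3+2(UV-W^2).
$$

Equation (9) now yields

$$
F_Q\ge\frac{F_G}{1+\delta},\qquad\delta=\frac{UV-W^2}{2q^3}. \tag{12}
$$

To simplify $\delta$, note that $m_j\ge n_j$ implies $2n_j+1\ge D_j$. Hence $(V-U)/2\ge q$, while $(U+V)/2=W+q$. It follows that $UV\le(W+q)^2-q^2$, so $\delta\le W/q^2$. We conclude that

$$
\boxed{\ \frac{K_{\rm eff}}{K_{\rm eff}+2}\,F_G\le F_Q\le F_G,\qquad K_{\rm eff}=\frac{(\sum_jf_j)^2}{\sum_jf_j^2}.\ } \tag{13}
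$$

Apart from the Gaussian product form, the derivation used only $m_j\ge n_j$. With $f_j=m_j^2/D_j$, it therefore also covers losses that depend on $j$, and thermal seeds for which this condition holds.

For equal occupations, put $x=\langle N\rangle/M$. Then $F_G/\langle N\rangle=(x+2\eta)/(1+\epsilon x)$, and evaluating $\delta$ in Eq. (12) gives

$$
\boxed{\ \frac{F_Q}{\langle N\rangle}\ge\frac{x+2\eta}{1+\epsilon x\left(1+\dfrac2M\,\dfrac{x+1+\eta}{x+2\eta}\right)}.\ } \tag{14}
$$

At $\eta=1$ the right-hand side is $2+\langle N\rangle/M$, the bound of [5].

### C. Upper bound at any gain

We next show that $M$ pairs of modes cannot do better than the fraction $M/(M+1)$ of the limit (2), up to a constant. We use the purification method of [9], applied separately to each atom number.

Let $w_\nu$ be the probability that $\nu$ pairs were scattered, and $|\psi_\nu\rangle$ the corresponding normalized component of Eq. (4). In this state the numbers $k_j$ of pairs in the individual modes have probability proportional to $\prod_jt_j^{2k_j}$. For $\nu\ge2$, define

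$$
p_\nu=\frac{\sum_j\langle k_j(k_j-1)\rangle_\nu}{\nu(\nu-1)},\qquad\kappa_\nu=1-\frac{p_\nu}2. \tag{15}
$$

Thus $p_\nu$ is the probability that two randomly chosen pairs share their modes.

To bound it, fix $j\ne l$ and all the other occupations, so that $k_j+k_l=s$ is fixed. The weights of $k_j$ are then geometric. After symmetrization under $k_j\leftrightarrow k_l$ they are nondecreasing in $|k_j-k_l|$, whereas $k_jk_l$ is decreasing. The mean of $k_jk_l$ is therefore at most its uniform average, $s(s-1)/6$. This gives

$$
4\langle k_jk_l\rangle_\nu\le\langle k_j(k_j-1)+k_l(k_l-1)\rangle_\nu.
$$

Summing over $j\ne l$, we obtain $2(1-p_\nu)\le(M-1)p_\nu$. Together with $p_\nu\le1$, this means

$$
\frac12\le\kappa_\nu\le\frac M{M+1}, \tag{16}
$$

with equality on the right for equal occupations.

Let $\mu_A$ and $\mu_B$ be the atom numbers in the arms before the losses. From Eq. (5), $\langle J^2\rangle_\nu=\frac12\sum_j\langle k_j(k_j+1)\rangle_\nu$. Using $\mu_A+\mu_B=2\nu$, we get

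$$
\langle J^2\rangle_\nu=\nu+\tfrac12\nu(\nu-1)p_\nu,\qquad\langle\mu_A\mu_B\rangle_\nu=\nu(\nu-1)\kappa_\nu. \tag{17}
$$

The losses keep a binomially distributed number $N$ of the $2\nu$ atoms and trace out the other $N'=2\nu-N$. Call the resulting state $\varrho_{\nu,N}$.

In first quantization $J=\frac12\sum_\alpha\sigma_\alpha$, where $\sigma_\alpha=\pm1$ labels the arm of atom $\alpha$. Set $y=(\nu-1)p_\nu$. By Eq. (17), any two distinct atoms have the correlation

$$
\gamma=\langle\sigma_\alpha\sigma_\beta\rangle_\nu=\frac{1+y}{2\nu-1}.
$$

Let $J_{\rm d}$ and $J_{\rm l}$ be the parts of $J$ acting on the detected and the lost atoms. For any real $\xi$, the state $e^{-i\theta(J_{\rm d}-\xi J_{\rm l})}|\psi_\nu\rangle$ purifies the rotated $\varrho_{\nu,N}$. Hence

$$
F_Q[\varrho_{\nu,N}]\le4\langle(J_{\rm d}-\xi J_{\rm l})^2\rangle_\nu=N+N(N-1)\gamma-2\xi NN'\gamma+\xi^2\big[N'+N'(N'-1)\gamma\big].
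$$

Minimizing over $\xi$, we find

$$
F_Q[\varrho_{\nu,N}]\le N(1-\gamma)\,\frac{1+(2\nu-1)\gamma}{1+(N'-1)\gamma}=\frac{2N(\nu-1)\kappa_\nu(2+y)}{2(\nu-1)\kappa_\nu+N'(1+y)}. \tag{18}
$$

We claim that this is at most $2NC_\nu/(N'+1)$, where $C_\nu=\max\{\kappa_\nu\nu,(\nu+1)/2\}$. The claim follows from

$$
(\nu-1)\kappa_\nu(2+y)(N'+1)\le C_\nu\big[2(\nu-1)\kappa_\nu+N'(1+y)\big].
$$

Both sides are affine in $N'$, so it suffices to check the endpoints. At $N'=0$ we need $C_\nu\ge1+y/2$, which holds because $y\le\nu-1$. At $N'=2\nu$ the square bracket equals $(2\nu-1)(2+y)$, and $C_\nu\ge\kappa_\nu\nu$ is sufficient.

The binomial average of $N/(N'+1)$ is $(\eta/\epsilon)(1-\eta^{2\nu})\le\eta/\epsilon$. The sector $\nu=1$ contributes $4\eta^2\le\eta/\epsilon$, since only events with both atoms detected carry information. With $C_0=0$ and $C_1=1/2$, convexity gives

$$
F_Q\le\frac{2\eta}{\epsilon}\sum_\nu w_\nu C_\nu. \tag{19}
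$$

By Eq. (16), $C_\nu\le\kappa_\nu\nu+1/2$. For $M\ge3$ and $\nu\ge2$ we also have $(\nu+1)/2\le\nu M/(M+1)$. Since $\langle N\rangle=2\eta\sum_\nu w_\nu\nu$, we arrive at

$$
\boxed{\ F_Q\le\frac1{1-\eta}\left(\frac M{M+1}\langle N\rangle+\eta\right),\ } \tag{20}
$$

where **the term $\eta$ can be dropped for $M\ge3$**. This holds for all occupations and for any distribution $w_\nu$.

### D. High-gain limit

We now prove Eq. (3). Fix $0<\eta<1$ and numbers $\lambda_j>0$ with $\sum_j\lambda_j=1$. Set $\bar n_j=\lambda_j\Lambda$ and let $\Lambda\to\infty$. Then $\langle N\rangle=2\eta\Lambda$ and $K=1/\sum_j\lambda_j^2$.

Below, $\mathbb E$ is a classical average. It runs over the occupations $\mu_{Aj},\mu_{Bj}$ of the arm modes in the state (6), and over $N$, which is binomial given $2\nu=\mu_A+\mu_B$.

The occupations are independent, with $\mathbb E\,z^{\mu_{Aj}}=[1+\bar n_j(1-z^2)]^{-1/2}$. Putting $z=e^{-s/\Lambda}$ shows that $\mu_A/\Lambda$ and $\mu_B/\Lambda$ converge in distribution to

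$$
Z_A=\sum_j\lambda_jx_j^2,\qquad Z_B=\sum_j\lambda_jx_j'^2,
$$

where all $x_j,x_j'$ are independent standard normal variables. Every moment of $\mu_{A/B}/\Lambda$ stays bounded, so averages of polynomially bounded continuous functions converge too. We write $Z=Z_A+Z_B$ and define

$$
\kappa=2\,\mathbb E\,\frac{Z_AZ_B}{Z}. \tag{21}
$$

For two-mode states, a weight of the same form enters the expansion of [13].

One direction is immediate. Equation (17) gives $C_\nu\le\langle\mu_A\mu_B\rangle_\nu/\nu+3/2$ for $\nu\ge1$. Inserting this in Eq. (19), we obtain

$$
\limsup_{\Lambda\to\infty}\frac{F_Q}{\langle N\rangle}\le\frac\kappa\epsilon. \tag{22}
$$

To reach this value we weight an observable of the type (11) with a function of the detected atom number. With $P_{A/B}=\sum_jb_{A/B,j}^2$ and a constant $\alpha>0$, take

$$
X=\phi(N)X_0,\qquad X_0=i\big(P_A^\dagger P_B-P_B^\dagger P_A\big),\qquad\phi(N)=\frac\Lambda{N+\alpha\Lambda}. \tag{23}
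$$

Since $[P_A,P_A^\dagger]=4N_A+2M$, normal ordering gives $X_0^2=O_4+O_3+O_2$. Here $O_4={:}X_0^2{:}$ and

$$
O_3=4\big(P_A^\dagger P_AN_B+P_B^\dagger P_BN_A\big),\qquad O_2=2M\big(P_A^\dagger P_A+P_B^\dagger P_B\big).
$$

When $N$ out of $2\nu$ atoms are kept, the mean of a normally ordered $r$-body operator is multiplied by $\pi_r=\binom Nr/\binom{2\nu}r$, with $\pi_r=0$ for $N<r$. It is thus enough to know how these operators act before the losses.

The state (6) satisfies $b_{Aj}|\psi\rangle=t_jb_{Aj}^\dagger|\psi\rangle$. Applying $b_{Aj}$ or $b_{Aj}^\dagger$ to this relation gives

$$
P_A|\psi\rangle=T_A|\psi\rangle,\qquad P_A^\dagger|\psi\rangle=S_A|\psi\rangle,\qquad P_A^\dagger P_A|\psi\rangle=(S_AT_A-2\mu_A)|\psi\rangle, \tag{24}
$$

where $T_A=\sum_jt_j(\mu_{Aj}+1)$ and $S_A=\sum_j\mu_{Aj}/t_j$ are diagonal in the occupation basis. The same holds in arm $B$. In particular,

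$$
P_A^\dagger P_B|\psi\rangle=S_AT_B|\psi\rangle,\qquad X_0|\psi\rangle=i(S_AT_B-S_BT_A)|\psi\rangle.
$$

The relations for number-conserving operators hold in each sector $\nu$ separately. Writing $O_4=X_0^2-O_3-O_2$, we obtain the exact expressions

$$
|\langle[J,X]\rangle|=2\,\mathbb E\big[\phi\,\pi_2\,(S_AT_B+S_BT_A)\big], \tag{25}
$$

$$
\langle X^2\rangle=\mathbb E\Big[\phi^2\big\{\pi_4(S_AT_B-S_BT_A)^2+(\pi_3-\pi_4)O_3+(\pi_2-\pi_4)O_2\big\}\Big]. \tag{26}
$$

In Eq. (26), $O_3$ and $O_2$ stand for the functions of the occupations that follow from Eq. (24).

Because $1-t_j=O(1/\Lambda)$, both $S_A$ and $T_A$ equal $\mu_A+O(1+\mu_A/\Lambda)$, and similarly in arm $B$. The leading terms in $S_AT_B-S_BT_A$ therefore cancel. As $\phi\le1/\alpha$, the first and third terms of Eq. (26) contribute only $O(\Lambda^2)$.

Moreover, $N/2\nu\to\eta$ and $\pi_r\to\eta^r$ in probability, while $O_3/\Lambda^3\to4Z_AZ_BZ$. Hence

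$$
\frac{|\langle[J,X]\rangle|}{\Lambda^2}\to4\eta^2\,\mathbb E\,\frac{Z_AZ_B}{\eta Z+\alpha},\qquad
\frac{\langle X^2\rangle}{\Lambda^3}\to4\eta^3\epsilon\;\mathbb E\,\frac{Z_AZ_BZ}{(\eta Z+\alpha)^2}. \tag{27}
$$

We insert these limits in Eq. (9) and then let $\alpha\to0$, using monotone convergence. The result is

$$
\liminf_{\Lambda\to\infty}\frac{F_Q}{\Lambda}\ge\frac{2\eta\kappa}{\epsilon}, \tag{28}
$$

which matches Eq. (22).

It remains to evaluate $\kappa$. Define

$$
g(s)=\prod_j\frac1{1+s\lambda_j},\qquad h(s)=-\frac{g'(s)}{g(s)}=\sum_j\frac{\lambda_j}{1+s\lambda_j}. \tag{29}
$$

Then $\mathbb E[Z_Ae^{-sZ_A/2}]=h\sqrt g$. Substituting $2/Z=\int_0^\infty e^{-sZ/2}\,ds$ in Eq. (21), we obtain

$$
\boxed{\ \lim_{\Lambda\to\infty}\frac{F_Q}{\langle N\rangle}=\frac\kappa{1-\eta},\qquad\kappa=\int_0^\infty h(s)^2g(s)\,ds.\ } \tag{30}
$$

To bound the integral, regard the $\lambda_j$ as probabilities. Then

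$$
\ln h\ge-\sum_j\lambda_j\ln(1+s\lambda_j)\ge-\Big(\sum_j\lambda_j^2\Big)\sum_j\ln(1+s\lambda_j)=\frac{\ln g}K.
$$

The first step is Jensen's inequality. The second is Chebyshev's sum inequality for the increasing function $\lambda$ and the decreasing function $\ln(1+s\lambda)/\lambda$. Consequently

$$
\kappa=\int_0^\infty h\,(-g')\,ds\ge\int_0^1g^{1/K}dg=\frac K{K+1}. \tag{31}
$$

The bound $\kappa\le M/(M+1)$ follows from Eq. (20). For equal occupations $K=M$, so both bounds are attained. This completes the proof of Eq. (3).

The Schmidt number can be measured. The normalized second-order correlation integrated over one region is $g^{(2)}=1+1/K$, independently of the losses [5,22]. Our result therefore reads

$$
\lim_{\Lambda\to\infty}\frac{F_Q}{\langle N\rangle}\ge\frac1{(1-\eta)\,g^{(2)}}. \tag{32}
$$

Bright beams beat the shot noise whenever $\eta>1/(K+1)$. Conversely, by Eq. (20), beams with $M\ge3$ pairs of modes never do so when $\eta\le1/(M+1)$, whatever the gain and the occupations.

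The advantage is carried by coherences between different pairs of modes. A measurement which counts the atoms in each pair dephases the pairs separately. Additivity and Eq. (20) with $M=1$ then limit its information to $(\langle N\rangle/2+M\eta)/\epsilon$, asymptotically half of the limit (2).

### E. Exact solution for equally occupied modes

When all $t_j$ are equal, $\varrho$ can be diagonalized at any gain. With $P=P_A+P_B$ we have $|\psi_\nu\rangle\propto(P^\dagger)^\nu|0\rangle$. Bogoliubov theory gives $w_\nu=\binom{\nu+M-1}{\nu}(1-t^2)^Mt^{2\nu}$, but we leave $w_\nu$ arbitrary. This includes any degree of depletion, provided that the Hamiltonian contains the scattered modes only through $P$, $P^\dagger$ and $N$.

The state is invariant under real rotations $O(2M)$ of the arm modes, so we use harmonic polynomials [23]. Let $Y$ run over an orthonormal basis of real homogeneous harmonic polynomials of degree $\ell$ in $2M$ variables. The states $|Y\rangle=Y(b^\dagger)|0\rangle$ are annihilated by $P$. From $[P,P^\dagger]=4(N+M)$ we obtain the orthonormal basis

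$$
|k,Y\rangle=\frac{(P^\dagger)^k|Y\rangle}{\sqrt{4^kk!\,(\ell+M)_k}},\qquad N=2k+\ell, \tag{33}
$$

where $(z)_k=z(z+1)\cdots(z+k-1)$.

The subspaces with fixed $k$ and $\ell$ are irreducible, and inequivalent for different $\ell$. Denoting their projectors by $\Pi_{k\ell}$, Schur's lemma gives $\varrho=\sum_{k,\ell}\rho_{k\ell}\Pi_{k\ell}$. The state $|\psi_\nu\rangle$ contributes to $\rho_{k\ell}$ the probability

$$
\eta^N\epsilon^{2\nu-N}\,\frac{\|Y(b)P^k|\psi_\nu\rangle\|^2}{4^kk!\,(\ell+M)_k}.
$$

We evaluate it in two steps. First, $P|\psi_\nu\rangle=2\sqrt{\nu(\nu+M-1)}\,|\psi_{\nu-1}\rangle$. Second, because $Y$ is harmonic, $Y(b)e^{sP^\dagger}|0\rangle=(2s)^\ell e^{sP^\dagger}|Y\rangle$. Expanding in $s$ and using Eq. (33) gives $\|Y(b)|\psi_j\rangle\|^2=j!/[(j-\ell)!\,(M)_\ell]$. Altogether,

$$
\rho_{k\ell}=\sum_{\nu\ge k+\ell}w_\nu\,\frac{\nu!\,(M)_\nu\ \eta^{2k+\ell}\,\epsilon^{2\nu-2k-\ell}}{k!\,(\nu-k-\ell)!\,(M)_{k+\ell}\,(M)_{\nu-k}}. \tag{34}
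$$

Next we need the matrix elements of $J$. With $R=P_A-P_B$ we have $[J,P^\dagger]=R^\dagger$, so

$$
J(P^\dagger)^k|Y\rangle=(P^\dagger)^kJ|Y\rangle+k(P^\dagger)^{k-1}R^\dagger|Y\rangle.
$$

Thus $J$ lowers $k$ by at most one and, being Hermitian, raises it by at most one. The lowered component is $k(P^\dagger)^{k-1}\Pi_{0,\ell+2}R^\dagger|Y\rangle$. Since $R$ commutes with $P$, it maps harmonic states to harmonic states. With the normalization (33), this gives

$$
{\rm Tr}\big[\Pi_{k\ell}J\,\Pi_{k-1,\ell+2}J\big]=\frac{k(k+\ell+M)}{4(\ell+M)(\ell+M+1)}\,{\rm Tr}\big[\Pi_{0,\ell+2}R^\dagger R\big]. \tag{35}
$$

The last trace is fixed by symmetry. For a real symmetric matrix $G$, let $R_G=\sum_{\alpha\beta}G_{\alpha\beta}b_\alpha b_\beta$. The invariant quadratic form ${\rm Tr}[\Pi_{0,\ell+2}R_G^\dagger R_G]$ vanishes when $G$ is the identity. On the traceless matrices, which form an irreducible space of dimension $(2M-1)(M+1)$, it is a multiple of ${\rm Tr}\,G^2$.

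Summing $R_G^\dagger R_G$ over an orthonormal basis of symmetric matrices gives $N(N-1)$, which fixes that multiple. The operator $R$ has ${\rm Tr}\,G=0$ and ${\rm Tr}\,G^2=2M$, and the harmonic space has dimension

$$
{\rm Tr}\,\Pi_{0,\ell+2}=\frac{2(\ell+M+1)}{\ell+2}\binom{\ell+2M-1}{\ell+1}.
$$

Therefore

$$
{\rm Tr}\big[\Pi_{0,\ell+2}R^\dagger R\big]=\frac{2M(\ell+2)(\ell+1)}{(2M-1)(M+1)}\,{\rm Tr}\,\Pi_{0,\ell+2}=\frac{4M(\ell+M+1)}{M+1}\binom{\ell+2M-1}{\ell}.
$$

Substituting in Eq. (8), we obtain

$$
\boxed{\ F_Q=\frac{4M}{M+1}\sum_{k\ge1}\sum_{\ell\ge0}\frac{k(k+\ell+M)}{\ell+M}\binom{\ell+2M-1}{\ell}\frac{(\rho_{k\ell}-\rho_{k-1,\ell+2})^2}{\rho_{k\ell}+\rho_{k-1,\ell+2}},\ } \tag{36}
$$

where terms with a vanishing denominator are omitted.

As a check, for $\eta=1$ only $\ell=0$ contributes, and $F_Q=4\sum_\nu w_\nu\,\nu(\nu+M)/(M+1)$. For the Bogoliubov distribution this equals $4M\bar n(\bar n+1)$, in agreement with Eq. (1).

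## III. Application: twin-beam source

### A. Optimal number of modes

Suppose that a given number of atoms can be distributed equally among $M\ge3$ pairs of modes. Equation (10) can be written as

$$
\frac{\epsilon F_G}{\langle N\rangle}=1-\frac{1-2\eta\epsilon}{1+\epsilon\langle N\rangle/M}.
$$

Since $1/2\le1-2\eta\epsilon\le1$, Eqs. (13) and (20) bound the relative distance from the limit (2) on both sides:

$$
\max\left\{\frac1{M+1},\ \frac{M}{2(M+\epsilon\langle N\rangle)}\right\}\le1-\frac{\epsilon F_Q}{\langle N\rangle}\le\frac2M+\frac M{\epsilon\langle N\rangle}. \tag{37}
$$

With too few modes the internal reference is poor, and with too many the gain per mode is low. For large $\epsilon\langle N\rangle$, the best choice of $M$ is of order $\sqrt{\epsilon\langle N\rangle}$. The distance from the ultimate limit is then of order $(\epsilon\langle N\rangle)^{-1/2}$. Without losses, Eq. (1) would instead prescribe $M=1$.

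### B. Example

In the model of the experiment [3] studied in [5], about 120 atoms have scattered after 1.2 ms, and five pairs of modes are significantly occupied. We idealize these as five equally occupied pairs, and compare them with a single pair holding the same number of atoms.

The table lists $F_Q/\langle N\rangle$. The lossless row follows from Eq. (1). The other entries follow from Eqs. (10), (14) and (20), rounded outwards.

| $\eta$ | one pair of modes | five pairs of modes |
|---|---|---|
| 1 | 122 | 26 |
| 0.90 | at most 5.09 | 5.80 to 7.41 |
| 0.75 | at most 2.04 | 2.66 to 3.34 |
| 0.50 | at most 1.02 | 1.36 to 1.67 |
| 0.35 | at most 0.79 | 1.03 to 1.29 |

A loss of 10% already reverses the ordering of the two sources. At 35% efficiency the five-pair source remains usefully entangled, while the single pair is below the shot-noise level.

## IV. Concluding remarks

We have extended the QFI of atoms scattered into separate regions to finite detection efficiency without a phase reference. The high-gain limit is known exactly for arbitrary mode occupations, and is bounded sharply in terms of the Schmidt number and the number of modes. For equal occupations the QFI is known exactly at any gain. Multimode beams overcome both the factor of one half and the 50% efficiency threshold of a single pair of modes.

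Our treatment assumes mirror-symmetric, mode-matched beams. Except for Eq. (13), it also assumes that losses are the same in all modes. For unequal occupations at finite gain we have obtained bounds rather than an exact value. Finally, the observables (11) and (23) involve two-atom coherences between different modes, and we have not given a sequence of beam splitters and counters that implements them. Finding a simple one is the natural next step towards an experiment.

## References

[1] L. Pezzè, A. Smerzi, M. K. Oberthaler, R. Schmied and P. Treutlein, Rev. Mod. Phys. **90**, 035005 (2018).

[2] B. Lücke *et al.*, Science **334**, 773 (2011).

[3] R. Bücker *et al.*, Nat. Phys. **7**, 608 (2011).

[4] M. Bonneau *et al.*, Phys. Rev. A **87**, 061603 (2013).

[5] T. Wasak, P. Szańkowski, R. Bücker, J. Chwedeńczuk and M. Trippenbach, *Bogoliubov theory for atom scattering into separate regions*, arXiv:1310.3095.

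[6] M. Perarnau-Llobet, A. González-Tudela and J. I. Cirac, arXiv:1910.03323.

[7] V. Paulisch, M. Perarnau-Llobet, A. González-Tudela and J. I. Cirac, arXiv:1805.00712.

[8] S. Knysh, V. N. Smelyanskiy and G. A. Durkin, Phys. Rev. A **83**, 021804(R) (2011).

[9] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[10] R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).

[11] N. Jaseem and A. Shaji, arXiv:1608.07966.

[12] M. Jarzyna and R. Demkowicz-Dobrzański, Phys. Rev. A **85**, 011801(R) (2012).

[13] S. Knysh, E. H. Chen and G. A. Durkin, arXiv:1402.0495.

[14] A. Datta *et al.*, arXiv:1012.0539.

[15] T. J. Volkoff and C. Ryu, arXiv:2308.05871.

[16] Q. Marolleau, C. Leprince, V. Gondret, D. Boiron and C. I. Westbrook, arXiv:2307.16479.

[17] S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

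[18] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[19] P. Hyllus, L. Pezzé and A. Smerzi, Phys. Rev. Lett. **105**, 120501 (2010).

[20] J. Chwedeńczuk, arXiv:1706.01700.

[21] O. Pinel, P. Jian, N. Treps, C. Fabre and D. Braun, Phys. Rev. A **88**, 040102(R) (2013).

[22] A. Christ, K. Laiho, A. Eckstein, K. N. Cassemiro and C. Silberhorn, New J. Phys. **13**, 033027 (2011).

[23] N. Ja. Vilenkin, *Special Functions and the Theory of Group Representations* (American Mathematical Society, 1968), Chap. IX.
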